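# Optimal bounds on neutrino trapping in extremely compact perfect-fluid spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrinos moving freely inside an extremely compact star can be confined by its gravitational field. The efficiency of this trapping has been calculated model by model, and the Tolman VII star was found to trap more than the uniform star of equal mass $M$ and radius $R$. Here we treat general static perfect-fluid spheres, without an equation of state. We prove that moving mass inwards never lowers the local trapping efficiency at any radius. Among stars with non-increasing density, the peak efficiency of the uniform star is the smallest possible at given $R/M$ and the largest possible at given central redshift. Trapping therefore requires a central redshift above $\sqrt3$. It is unavoidable, at any $R/M$, once the central pressure reaches $(1+2\sqrt2)/3$ times the maximal density. Both constants are optimal. For $R\ge2.8M$, which covers the range allowed for stable causal stars, we also prove that the uniform star minimizes the global luminosity trapping coefficient among all non-increasing density profiles.

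**Keywords:** extremely compact object · perfect fluid · trapped null geodesic · central redshift

## 1 Introduction

A sufficiently compact star contains a stable circular null geodesic, surrounded by null geodesics that never reach infinity [1]. When the neutrino mean free path exceeds the stellar radius, some of the emitted neutrinos follow these orbits. The effect is measured by a local coefficient $b(r)$, the trapped fraction of the emission at radius $r$, and by global coefficients $\mathcal B_{\rm L}$ and $\mathcal B_{\rm C}$ associated with the luminosity and the cooling [2].

These coefficients were first calculated for the internal Schwarzschild spacetime of uniform density, which traps only if $R<3M$ [2,3]. That model was proposed as an upper limit on the trapping in real objects [3]. Stuchlík, Hladík, Vrba and Posada [4] then considered the Tolman VII profile $\rho\propto1-r^2/R^2$, whose trapped orbits had been found in [5]. They showed numerically that it traps up to $R\doteq3.202M$, and that its coefficients exceed the uniform ones at equal $R/M$. Related studies concern braneworld stars [6], slowly rotating uniform and Tolman VII stars [7,8], and polytropes [9]. Each deals with a particular family of solutions.

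Model-independent work has mainly addressed the existence of circular null geodesics. Under the dominant energy condition, Hod showed that they require $\max(2m/r)\ge1/2$ for isotropic matter [10], and $\max(2m/r)\ge1/3$ for possibly anisotropic matter of decreasing density [11]. Extending the work of Buchdahl [12] and Bondi [13], Martin and Visser [14] compared a general fluid sphere with the uniform one. Their bound on the gravitational acceleration implies the special case of Sect. 4.1 in which one star is uniform and the other has non-increasing mean density. It gives no upper bound on the trapping. Nor does it order the global coefficients, because a concentrated star also places its sources differently.

Here we derive bounds on the efficiency itself, and show that they cannot be improved. We use Bondi's variables and the method of monotonic functions familiar from bounds on $2m/r$ [13,15].

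In Sect. 2 we reduce the structure equations and construct the monotonic functions. In Sect. 3 we describe the escape cones and find the optimal pressure criterion for trapping. In Sect. 4 we bound the local and global coefficients. Conclusions follow in Sect. 5. We set $c=G=1$.

## 2 Perfect-fluid spacetimes and their null geodesics

### 2.1 Structure equations

We write the line element as

$$
ds^2=-y^2dt^2+\frac{dr^2}{z^2}+r^2d\Omega^2,\qquad z=\sqrt{1-\frac{2m(r)}r}. \tag{1}
$$

By a star we mean a perfect-fluid solution with $2m<r$, bounded density $\rho\ge0$, and continuous pressure $p\ge0$ that is finite at the centre. For $r>R$ we have $\rho=p=0$, $m=M>0$ and $y=z$. Density jumps are allowed, and differential equations hold almost everywhere. We put $\mathcal C=M/R$ and $z_R=\sqrt{1-2\mathcal C}$. The central redshift is $Z_{\rm c}=1/y_{\rm c}-1$.

Let a dot denote $rz\,d/dr$, and define

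$$
u=\frac mr,\qquad v=4\pi r^2p,\qquad \sigma=4\pi r^2\rho,\qquad F=3u-\sigma. \tag{2}
$$

The mean density $3m/(4\pi r^3)$ is non-increasing exactly when $F\ge0$. This holds in particular if $\rho$ is non-increasing. The Einstein equations and hydrostatic equilibrium read

$$
\dot z=u-\sigma=F-1+z^2,\qquad a\equiv\frac{\dot y}y=\frac{u+v}z,\qquad \dot v=2zv-(\sigma+v)a. \tag{3}
$$

We introduce

$$
\psi=a+z,\qquad\kappa=a-z,\qquad\text{so that}\qquad\psi^2=1+a^2+2v. \tag{4}
$$

The function $\psi^2$ labels Bondi's parabolas in the $(u,v)$ plane [13]. Differentiating $za=u+v$ and using $\dot u=-z\dot z$, we obtain

$$
\dot\psi=2v-a^2=\psi^2-1-2a^2,\qquad \dot\kappa=1-\kappa^2-2F. \tag{5}
$$

With $P=(\psi-1)/r^2\ge0$ and $w=(1-z)/r^2$, the first equation becomes

$$
-\frac{dP}{dr}=\frac rz\left[w^2+(w+P)^2\right],\qquad P(0)=4\pi p_{\rm c}. \tag{6}
$$

For a given $m(r)$, this Riccati equation is equivalent to hydrostatic equilibrium. It is regular at the centre, and its right-hand side increases with $m$ at fixed $r$ and $P\ge0$.

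### 2.2 Circular null geodesics

A null geodesic with impact parameter $\lambda$ moves where $\lambda^2\le V_{\rm eff}=U^{-2}$, with $U=y/r$. Equation (3) gives

$$
\frac{\dot U}U=\kappa=k(z)+\frac vz,\qquad k(z)=\frac{1-3z^2}{2z}. \tag{7}
$$

The function $k$ is decreasing. Circular null geodesics lie at $\kappa=0$. If $R<3M$, the outermost one has $r=3M$ and $U^{-2}=27M^2$.

We mark the internal Schwarzschild solution by the index S. With $q=3z_R>1$, it has $F=0$ and

$$
m_{\rm S}=\frac{Mr^3}{R^3},\quad y_{\rm S}=\frac{q-z_{\rm S}}2,\quad \kappa_{\rm S}=\frac{1-qz_{\rm S}}{q-z_{\rm S}},\quad \frac{p_{\rm c}}{\rho}=\frac{3-q}{3(q-1)}. \tag{8}
$$

### 2.3 Monotonic functions

In this subsection we assume $F\ge0$, so that $m>0$ for $r>0$. Consider

$$
A=\frac{ay}{r^2},\qquad Y=\frac{y(1-\kappa)}{1+z},\qquad K=U^2(1-\kappa^2). \tag{9}
$$

Equations (3) and (5) give

$$
\dot A=-\frac{yF}{r^2},\qquad \dot Y=\frac{yF(1+\kappa+2z)}{(1+z)^2},\qquad \dot K=4F\kappa U^2. \tag{10}
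$$

The first relation is Buchdahl's [12]. Since $\kappa+2z=\psi>0$, the function $Y$ is non-decreasing from its central value $y_{\rm c}>0$. Hence, for $0<r\le R$,

$$
A\ge M/R^3,\qquad -1<\kappa<1. \tag{11}
$$

The bounds on $\kappa$ hold in the exterior as well.

Next write $\psi=\cosh\chi$ with $\chi>0$. Equation (4) gives $\sinh\chi\ge a$, and (5) gives

$$
\dot\chi+\frac{\dot y}y=\frac{(\sinh\chi-a)(\sinh\chi+2a)}{\sinh\chi}\ge0.
$$

In the exterior $\psi=(z+1/z)/2$ and $y=z$, so $\chi+\ln y=0$ there. Consequently, at all radii,

$$
y\le e^{-\chi}. \tag{12}
$$

## 3 Escape cones and trapped null geodesics

A neutrino emitted by a static source at an angle $\alpha$ to the radial direction has $\sin\alpha=\lambda U(r)$ [2,4]. An outgoing neutrino escapes if and only if

$$
\sin\alpha<\frac{U(r)}{U_*(r)},\qquad U_*(r)=\max_{s\ge r}U(s). \tag{13}
$$

Since $U$ diverges at the centre, an ingoing neutrino returns to $r$ with the same $\lambda$. The exceptions approach a circular orbit and form a set of directions of measure zero. Thus (13) determines both escape cones, however many circular orbits there are. A trapping zone exists exactly when $\kappa>0$ somewhere.

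We now show that a large central pressure forces such a zone, with no monotonicity assumption on the density. Suppose that

$$
p_{\rm c}\ge\frac{1+2\sqrt2}{3}\,\sup\rho. \tag{14}
$$

Take the uniform star with $q=\sqrt2$ and the same central pressure. By (8), its density is at least $\sup\rho$, so $m\le m_{\rm S}$ throughout its interior. Integrating (6) outwards from the common initial value gives $\psi\ge\psi_{\rm S}$. At the radius $r_1$ where $z_{\rm S}=1/\sqrt2$ we have $\kappa_{\rm S}=0$, and therefore $\psi(r_1)\ge\sqrt2$.

Without a trapping zone we would have $\kappa\le0$, that is $0\le a\le\psi/2$, everywhere. Equation (5) would give $\dot\psi\ge\psi^2/2-1$, so that $\psi\ge\sqrt2$ for all $r\ge r_1$. This contradicts $\psi\to1$ at infinity.

To see that the constant is optimal, take a uniform star with $\sqrt2<q<\sqrt3$. Cut it where $z=z_1\equiv1/q$, at which point $\kappa$ first reaches zero. Continue it with the envelope $\rho=(1-z_1^2)/(8\pi r^2)$. The density drops by a factor of three at the junction and decreases afterwards. In the envelope $z=z_1$, and

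$$
\dot\kappa=2z_1^2-1-\kappa^2\le\frac2{q^2}-1<0.
$$

Hence $\kappa$ falls to $k(z_1)<0$ at a finite radius. By (7) the pressure vanishes there, and we end the star. It has $\kappa\le0$ everywhere, while $p_{\rm c}/\rho_{\rm c}\to(1+2\sqrt2)/3$ as $q\to\sqrt2$.

Therefore *every star satisfying (14) has a trapping zone, whatever its value of $R/M$. The constant cannot be lowered, even for non-increasing densities.*

## 4 Efficiency of neutrino trapping in perfect-fluid spacetimes

As in [2,4], we assume isotropic emission and geodesic motion.

### 4.1 Local efficiency of trapping

The fraction of the sky lying outside the two escape cones is

$$
b(r)=\sqrt{1-\min_{s\ge r}\frac{U(r)^2}{U(s)^2}}. \tag{15}
$$

Consider two stars of equal total mass with $m(r)\ge\tilde m(r)$ for all $r\ge r_0$. Their radii may differ, and their densities need not be monotonic. In the common exterior $P=\tilde P$. Integrating (6) inwards, the comparison theorem for first-order equations gives $P\ge\tilde P$ for $r\ge r_0$. Since also $z\le\tilde z$,

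$$
r\frac{d\ln U}{dr}=\frac\psi z-2\ \ge\ \frac{\tilde\psi}{\tilde z}-2=r\frac{d\ln\tilde U}{dr}.
$$

Thus $U(r)/U(s)\le\tilde U(r)/\tilde U(s)$ for $r_0\le r\le s$, and we obtain

$$
y(r)\le\tilde y(r),\qquad b(r)\ge\tilde b(r)\qquad(r\ge r_0). \tag{16}
$$

*Moving mass inwards never lowers the local trapping efficiency at any radius.* The argument uses the second solution only for $r\ge r_0$. Its existence there follows from $0\le\tilde P\le P$.

A star with non-increasing mean density has $m\ge m_{\rm S}$, and hence $b\ge b_{\rm S}$ at equal $M$ and $R$. This includes the local comparison found in [4].

Equation (16) also shows that Tolman VII is itself extremal. Let $\rho$ be concave in $r^2$ inside the star, and let $R/M$ lie in the range where the Tolman VII star exists. At equal $M$ and $R$, the difference $\rho-\rho_{\rm VII}$ is concave in $r^2$ and non-negative at the surface. It can therefore change sign only from negative to positive, which gives $m\le m_{\rm VII}$ and

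$$
b(r)\le b_{\rm VII}(r). \tag{17}
$$

The limiting radius $R\doteq3.202M$ of [4] is thus the limit for this whole class. If instead $\rho$ is convex in $r^2$ and vanishes at the surface, the same argument reverses (17).

### 4.2 Peak efficiency and central redshift

Let $b_{\max}=\max_r b(r)$, and define the non-decreasing function

$$
\mathcal K(\zeta)=\begin{cases}\frac{27}{16}(1-\zeta^2)^3(9\zeta^2-1),&1/3<\zeta\le1/\sqrt3,\\[2pt] 1,&\zeta\ge1/\sqrt3.\end{cases} \tag{18}
$$

In a uniform star with $R<3M$, the function $K$ is constant by (10). Its surface value is $\mathcal K(z_R)/(27M^2)$, and it equals the minimum of $U^2$ in the interior. The peak efficiency of the uniform star is therefore

$$
\beta(\mathcal C)=\sqrt{1-\mathcal K(z_R)}=(3\mathcal C-1)\sqrt{1+6\mathcal C+27\mathcal C^2} \tag{19}
$$

for $\mathcal C\ge1/3$, and $\beta=0$ otherwise.

Now take any star with $F\ge0$. Equation (10) gives

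$$
\frac{\dot K}K=\Theta(\kappa,z)\frac{\dot Y}Y,\qquad \Theta=\frac{4\kappa(1+z)}{(1+\kappa)(1+\kappa+2z)}. \tag{20}
$$

For $0<\kappa<1$, the function $\Theta$ increases with $\kappa$ and decreases with $z$. Put $\zeta=(1+2Y)/3$, which is non-decreasing and exceeds $1/3$. We claim that $K/\mathcal K(\zeta)$ is non-increasing. Where $\kappa\le0$ this follows at once from (10).

At a point with $\kappa>0$, define $\zeta_0\in(1/3,1/\sqrt3)$ by $k(\zeta_0)=\kappa$. Since $v\ge0$, Eq. (7) gives $z\ge\zeta_0$. Then

$$
\cosh\chi=\kappa+2z\ge k(\zeta_0)+2\zeta_0=\tfrac12\left(\zeta_0+\zeta_0^{-1}\right),
$$

and (12) yields $y\le\zeta_0$. It follows that

$$
Y\le\frac{\zeta_0\,[1-k(\zeta_0)]}{1+\zeta_0}=\frac{3\zeta_0-1}2,
$$

that is, $\zeta\le\zeta_0$. Hence $z\ge\zeta$ and $\kappa\le k(\zeta)<1$. Inserting these bounds in (20), we find

$$
\frac{\dot K}K\le\Theta\big(k(\zeta),\zeta\big)\frac{3\dot\zeta}{3\zeta-1}
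=\frac{24\zeta(1-3\zeta^2)\,\dot\zeta}{(1-\zeta^2)(9\zeta^2-1)}
=\frac{\mathcal K'(\zeta)}{\mathcal K(\zeta)}\,\dot\zeta,
$$

which proves the claim.

If $b(r)>0$, the maximum in (13) is attained at some $s>r$ with $\kappa(s)=0$. Therefore

$$
1-b(r)^2=\frac{U(r)^2}{U(s)^2}\ge\frac{K(r)}{K(s)}\ge\frac{\mathcal K(\zeta(r))}{\mathcal K(\zeta(s))}\ge\mathcal K\!\left(\frac{1+2y_{\rm c}}3\right).
$$

By (8), the last argument is the value of $z_R$ for the uniform star with the same central redshift. That star has compactness

$$
\mathcal C_Z=\frac{2Z_{\rm c}(3+2Z_{\rm c})}{9(1+Z_{\rm c})^2}. \tag{21}
$$

Together with Sect. 4.1, this shows that *every star with non-increasing mean density satisfies*

$$
\boxed{\ \beta(\mathcal C)\le b_{\max}\le\beta(\mathcal C_Z).\ } \tag{22}
$$

Uniform stars attain both bounds. Since $\mathcal C_Z=1/3$ at $Z_{\rm c}=\sqrt3$, *trapping in this class requires*

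$$
Z_{\rm c}>\sqrt3. \tag{23}
$$

For the same class, Martin and Visser [14, Corollary 18] proved $Z_{\rm c}\le3p_{\rm c}/\bar\rho$, where $\bar\rho=3M/(4\pi R^3)$. Trapping thus also requires $p_{\rm c}>\bar\rho/\sqrt3$. Uniform stars with $R\to3M$ show that both thresholds are optimal.

### 4.3 Neutrino production

Following [4], we take the emissivity proportional to $\rho$. The proper volume and the time dilation combine into the factor $g=y/z$. Up to a common constant, the production and trapping rates seen from infinity are

$$
N_{\rm p}=\int_0^M g\,dm,\qquad N_{\rm t}=\int_0^M g\,b\,dm,\qquad \mathcal B_{\rm L}=\frac{N_{\rm t}}{N_{\rm p}}. \tag{24}
$$

Moving mass inwards deepens the trap, but it also carries sources towards the centre, where $b=0$. We therefore compare shells that enclose equal mass.

In this subsection and the next, $M=1$ and $\rho$ is non-increasing and zero for $r>R$. The index S refers to the uniform star of radius $R$, evaluated at the same $m\in(0,1)$. Thus $u_{\rm S}=\mathcal Cm^{2/3}$. Since $m$ is concave in $r^3$, the radius $r$ of the shell satisfies

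$$
\delta\equiv m-r^3/R^3\ge0,\qquad u\ge u_{\rm S}.
$$

Replace the matter between $r$ and $R$ by a layer of constant density $\tilde\rho$ and equal mass. Concavity gives $\tilde m\le m$ in the layer, with equality at its ends. Hence $g\le\tilde g$ at $r$, by (16).

Equation (3) implies $dg/dm=g(1+p/\rho)/(rz^2)$. In the layer, hydrostatic equilibrium gives $(1+\tilde p/\tilde\rho)\tilde y=z_R$. Integrating from the surface, we obtain

$$
g\le1-z_R\int_m^1\frac{d\mu}{s\,(1-2\mu/s)^{3/2}},\qquad \frac{s^3}{R^3}=\mu-\delta\,\frac{1-\mu}{1-m}. \tag{25}
$$

At $\delta=0$ the right-hand side equals $g_{\rm S}$. The integrand is a series in negative powers of $s$ with positive coefficients, so it is convex in $\delta$. Its tangent at $\delta=0$ gives

$$
g_{\rm S}-g\ge\frac{z_R\mathcal C^3\delta}{3}\int_m^1\frac{1-\mu}{1-m}\,j(\mathcal C\mu^{2/3})\,d\mu,\qquad j(u)=\frac{1+u}{u^2(1-2u)^{5/2}}. \tag{26}
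$$

In particular $g\le g_{\rm S}$ on every shell. Hence $N_{\rm p}\le N_{\rm p}^{\rm S}$, with equality only for the uniform star.

### 4.4 Global trapping efficiency for total neutrino luminosity

We now assume $2.8\le R<3$, so that $\eta\equiv3\mathcal C-1\in(0,1/14]$. We shall prove that every shell satisfies

$$
g\,b\ge g_{\rm S}b_{\rm S}. \tag{27}
$$

Only shells with $b_{\rm S}>0$ need be considered. Define

$$
\theta(u)=\sqrt{27}\,u\sqrt{1-2u}\le1,\qquad X=\frac m{\theta(u)}\ge m,\qquad H(g,X)=g\sqrt{1-\frac{g^2}{X^2}}.
$$

Then $\sqrt{27}\,U=g/X$. Choosing $s=3$ in (15) gives $gb\ge H(g,X)$ whenever $g\le X$, with equality for the uniform star. It remains to locate the point $(g,X)$. The decimal bounds below come from evaluating the displayed elementary functions at the stated points.

**Extent of the uniform trapping zone.** Write $\beta=\beta(\mathcal C)$. In this zone $1-\kappa_{\rm S}^2=K_{\rm S}/U_{\rm S}^2\ge1-\beta^2$. By (8), the inequality $\kappa_{\rm S}\ge-\beta$ means $z_{\rm S}\le(1+q\beta)/(q+\beta)$. We have

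$$
q^2=3-6\eta,\quad \beta^2=\eta^2(6+8\eta+3\eta^2),\quad q^2\beta^2=\eta^2(18-12\eta-39\eta^2-18\eta^3).
$$

Thus $4.1\eta\le q\beta\le4.25\eta$ and $(3q^2-1)\beta^2\le48\eta^2$. For $x\equiv1-3u_{\rm S}$ this gives

$$
x\le\frac{6\eta+4q\beta+(3q^2-1)\beta^2}{2(q+\beta)^2}\le\eta\,\frac{23+48\eta}{6+4.4\eta}\le4.2\,\eta\le0.3. \tag{28}
$$

Hence $7/30\le u_{\rm S}\le5/14$. Using also $\beta\le\beta(5/14)<0.1834$, we find

$$
\theta_{\rm S}>0.885,\qquad 0<\epsilon_{\rm S}\equiv1-\frac{g_{\rm S}}{X_{\rm S}}<0.017,\qquad g_{\rm S}b_{\rm S}<0.21\,m. \tag{29}
$$

**Lower bound on $g$.** By (11), $ay\ge\mathcal C^3r^2$ and $a<1+z$. The function $u^2z(1+z)$ has its maximum $27/256$ at $z=1/2$. Moreover, (28) gives $9\mathcal Cu_{\rm S}\ge(1+\eta)(1-4.2\eta)\ge3/4$. Therefore

$$
\frac gm>\frac{\mathcal C^3m}{u^2z(1+z)}\ge\frac{256}{27}(\mathcal Cu_{\rm S})^{3/2}\ge\frac{256}{27}\,12^{-3/2}>0.22. \tag{30}
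$$

**Comparison of $g$ and $X$.** We next show that

$$
g_{\rm S}-g\ge1.03\,(X_{\rm S}-X). \tag{31}
$$

If $x\le0$, then $u\ge u_{\rm S}\ge1/3$, so $X\ge X_{\rm S}$ and (31) follows from (26).

Let $0<x\le0.3$. At fixed $m$,

$$
\frac{\partial X}{\partial(r^3/R^3)}=\frac{h(u)}{3\sqrt{27}\,u_{\rm S}^3},\qquad h(u)=\frac{u^2(1-3u)}{(1-2u)^{3/2}}.
$$

The function $h$ is negative for $u>1/3$. On $(0,1/3)$ its only critical point is a maximum at $u=(5-\sqrt7)/9$, where $h<0.0448$. Since $h(7/30)>0.0419$, we have $h(u)\le1.07\,h(u_{\rm S})$ for all $u\ge u_{\rm S}$. Thus

$$
X_{\rm S}-X\le\frac{1.07\,x\,\delta}{3\sqrt{27}\,u_{\rm S}z_{\rm S}^3}. \tag{32}
$$

To estimate (26), note that $j'(u)$ has the sign of $7u^2+8u-2$, which is positive for $u\ge7/30$. In the same range, with $u=\mathcal C\mu^{2/3}$,

$$
\mu^2\frac{d^2\ln j}{d\mu^2}=\frac43+\frac{10u(6u-1)}{9(1-2u)^2}-\frac{2u(1+3u)}{9(1+u)^2}>0.
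$$

So $j$ is convex in $\mu$, and Jensen's inequality applies. The mean of $\mu$ with weight $1-\mu$ is $(1+2m)/3$. Concavity of $\mu^{2/3}$ and the bound $\eta\ge5x/21$ from (28) give

$$
\mathcal C\left(\frac{1+2m}3\right)^{2/3}\ge\frac{\mathcal C+2u_{\rm S}}3\ge\bar u\equiv\frac{1-0.6x}3.
$$

Consequently $g_{\rm S}-g\ge z_R\mathcal C^3(1-m)\,j(\bar u)\,\delta/6$. In view of (32), inequality (31) holds provided that

$$
\theta(\mathcal C)\cdot\frac{\mathcal C^2(1-m)}{2x}\cdot j(\bar u)\,u_{\rm S}z_{\rm S}^3\ \ge\ 1.03\times1.07=1.1021. \tag{33}
$$

The first factor is at least $\theta(5/14)>0.991$.

For the second factor put $\tau=1+\eta$. The trapezoidal rule underestimates the integral of a concave function, so

$$
\mathcal C^2(1-m)=\frac{\sqrt\tau}6\int_{1-x}^{\tau}\sqrt s\,ds\ge\frac{\eta+x}{12}\left[\tau+\sqrt{\tau(1-x)}\right].
$$

The right-hand side increases with $\eta$, so we may put $\eta=5x/21$. The bracket is then concave in $x$ and exceeds $1.937$ at both $x=0$ and $x=0.3$. The second factor therefore exceeds $(13/252)\times1.937>0.0999$.

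The third factor equals

$$
J(x)=\frac{3(4-0.6x)(1-x)(1+2x)^{3/2}}{(1-0.6x)^2(1+1.2x)^{5/2}}.
$$

It is log-concave on $[0,0.3]$, because both brackets are positive in

$$
-(\ln J)''=\frac{0.36}{(4-0.6x)^2}+\left[\frac1{(1-x)^2}-\frac{0.72}{(1-0.6x)^2}\right]+\left[\frac6{(1+2x)^2}-\frac{3.6}{(1+1.2x)^2}\right].
$$

As $J(0)=12$ and $J(0.3)>11.19$, we have $J>11.19$ throughout. The product in (33) thus exceeds $0.991\times0.0999\times11.19>1.107$, which proves (31).

**Trapped emission of a shell.** We have $H=X\varphi(g/X)$, where $\varphi(W)=W\sqrt{1-W^2}$ is concave on $[0,1]$. Hence $H$ is jointly concave on $0\le g\le X$. It also increases with $X$.

By (30), (31), $g\le g_{\rm S}$ and $X\ge m$, the point $(g,X)$ lies on or above the broken line with vertices

$$
(0.22m,\,m),\qquad(g_1,\,m),\qquad(g_{\rm S},\,X_{\rm S}),\qquad g_1=g_{\rm S}-1.03(X_{\rm S}-m).
$$

It suffices to check $H\ge g_{\rm S}b_{\rm S}$ at these vertices. Equality holds at the third. At the first, $H>0.214\,m$, which is enough by (29). At the second,

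$$
0<\epsilon_1\equiv1-\frac{g_1}m=\frac{\epsilon_{\rm S}+0.03(1-\theta_{\rm S})}{\theta_{\rm S}}<0.024,
$$

so the whole broken line lies in the domain of $H$. Furthermore,

$$
\frac{\epsilon_1}{\epsilon_{\rm S}}\ge\frac{1+1.75(1-\theta_{\rm S})}{\theta_{\rm S}}\ge\theta_{\rm S}^{-7/3}.
$$

The last step follows from convexity of $\theta^{-4/3}$, on checking $\theta=0.885$ and $\theta=1$. For $0<\epsilon<0.024$,

$$
\frac{d\ln\varphi(1-\epsilon)}{d\ln\epsilon}=\frac12-\frac{\epsilon}{1-\epsilon}-\frac{\epsilon}{2(2-\epsilon)}>\frac37.
$$

Therefore

$$
H(g_1,m)=m\,\varphi(1-\epsilon_1)\ge\frac m{\theta_{\rm S}}\,\varphi(1-\epsilon_{\rm S})=g_{\rm S}b_{\rm S}.
$$

This proves (27).

Integration over the shells gives $N_{\rm t}\ge N_{\rm t}^{\rm S}>0$, while $N_{\rm p}\le N_{\rm p}^{\rm S}$. For $R\ge3M$ the uniform coefficient vanishes. We conclude that *every star with non-increasing density and $R\ge2.8M$ satisfies*

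$$
\boxed{\ \mathcal B_{\rm L}\ge\mathcal B_{\rm L}^{\rm S}(R/M).\ } \tag{34}
$$

*For $2.8M\le R<3M$, equality holds only for the uniform star.*

The comparison holds shell by shell. Inequality (34) therefore remains true for any emissivity $f(m)\rho$, with the same bounded $f>0$ in both stars. The proof also allows the matter to end inside $R$. Stars with $R<2.8M$ thus satisfy $\mathcal B_{\rm L}>\mathcal B_{\rm L}^{\rm S}(2.8)$.

### 4.5 Global trapping efficiency for neutrino cooling

The cooling coefficient $\mathcal B_{\rm C}$ is obtained from (24) by restricting $N_{\rm p}$ to the region where $b>0$ [4]. It is an average of $b$ and is at least $\mathcal B_{\rm L}$. By (22), any trapping star with non-increasing mean density satisfies

$$
\mathcal B_{\rm L}\le\mathcal B_{\rm C}\le\beta(\mathcal C_Z) \tag{35}
$$

for every isotropic emissivity profile. Without further information on the emissivity, this upper bound is optimal. It is approached in the uniform star when the sources concentrate at the stable circular null geodesic.

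As an illustration, the Tolman VII metric with $R=3M$ has

$$
y_{\rm c}=\tfrac23\cos\left[\tfrac\pi6+\tfrac12\ln(1+2\sqrt3)\right]\approx0.196,
$$

so that $\beta(\mathcal C_Z)\approx0.48$. The values reported in [4] are $b_{\max}\approx0.35$, $\mathcal B_{\rm C}\approx0.27$ and $\mathcal B_{\rm L}\approx0.24$.

## 5 Conclusions

The enhanced trapping found for Tolman VII stars in [4] is a general consequence of central concentration. The local efficiency is ordered by the mass profile for arbitrary perfect-fluid stars. For non-increasing mean density, its peak lies between the values for two uniform stars, one with the same compactness and one with the same central redshift. Trapping in this class requires $Z_{\rm c}>\sqrt3$, and it is guaranteed for any star by the pressure condition (14). Neither constant can be improved.

For non-increasing density and $R\ge2.8M$, each mass shell contributes no more to the production rate, and no less to the trapping rate, than the corresponding shell of the uniform star. The internal Schwarzschild value of $\mathcal B_{\rm L}$ is therefore the exact minimum at given $R/M$. The causality limit for radially stable stars is $M/R\lesssim0.354$, or $R\gtrsim2.82M$ [16,17], so the result covers the range relevant to neutron stars.

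We have not proved the sharp inequality (34) for $R<2.8M$, where we obtain only the weaker bound at the end of Sect. 4.4. Nor have we compared $\mathcal B_{\rm C}$ with its uniform value. Rotation and the eventual scattering or absorption of trapped neutrinos are not included.

## References

1. M.A. Abramowicz, J.C. Miller, Z. Stuchlík, Phys. Rev. D **47**, 1440 (1993)
2. Z. Stuchlík, G. Török, S. Hledík, M. Urbanec, Class. Quantum Grav. **26**, 035003 (2009)
3. Z. Stuchlík, M. Urbanec, G. Török, S. Hledík, J. Hladík, arXiv:astro-ph/0701309
4. Z. Stuchlík, J. Hladík, J. Vrba, C. Posada, Eur. Phys. J. C **81**, 529 (2021), arXiv:2106.05750
5. N. Neary, M. Ishak, K. Lake, Phys. Rev. D **64**, 084001 (2001)
6. Z. Stuchlík, J. Hladík, M. Urbanec, Gen. Relativ. Gravit. **43**, 3163 (2011), arXiv:1108.5767
7. J. Vrba, M. Urbanec, Z. Stuchlík, J.C. Miller, Eur. Phys. J. C **80**, 1065 (2020), arXiv:2011.13616
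8. Z. Stuchlík, J. Vrba, Eur. Phys. J. Plus **136**, 977 (2021), arXiv:2108.09466
9. J. Novotný, J. Hladík, Z. Stuchlík, Phys. Rev. D **95**, 043009 (2017), arXiv:1703.04604
10. S. Hod, Phys. Rev. D **97**, 084018 (2018), arXiv:1810.03618
11. S. Hod, arXiv:2502.02375
12. H.A. Buchdahl, Phys. Rev. **116**, 1027 (1959)
13. H. Bondi, Proc. R. Soc. Lond. A **282**, 303 (1964)
14. D. Martin, M. Visser, Class. Quantum Grav. **20**, 3699 (2003), arXiv:gr-qc/0306038
15. P. Karageorgis, J.G. Stalker, Class. Quantum Grav. **25**, 195021 (2008), arXiv:0707.3632
16. A. Urbano, H. Veermäe, JCAP **04**, 011 (2019), arXiv:1810.07137
17. A. Alho, J. Natário, P. Pani, G. Raposo, Phys. Rev. D **106**, L041502 (2022), arXiv:2202.00043
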